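# DEFORMATION CLASSES OF SINGULAR PRINCIPAL BUNDLES OVER HIGHER DIMENSIONAL MANIFOLDS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $G$ be a complex reductive group whose simple factors are classical or of type $G_2$, and let $X$ be a smooth variety of any dimension. We prove that a family of principal $G$-bundles on $X$ with smooth parameter space becomes Zariski locally constant after an étale base change. Hence the generic fibre of a singular principal bundle is constant on each connected component of its moduli space. For simply connected $G$, the generic fibre is a complete deformation invariant, up to changes in codimension two.

For every reductive group without factors of type $E_8$, we prove that Zariski local triviality is a deformation invariant.

## INTRODUCTION

Over a smooth projective curve, the deformation classes of principal $G$-bundles are indexed by $\pi_1(G)$ (Ramanathan [20]). For semisimple $G$, Drinfeld and Simpson [6] showed that every family of such bundles becomes Zariski locally trivial after an étale base change. For a manifold $X$ of higher dimension, Schmitt [23], [24] and Gómez and Sols [14] constructed projective moduli spaces of principal bundles with singularities in codimension two.

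These objects have an invariant which is invisible for vector bundles and over curves: the generic fibre, a class in $H^1(\mathbb{C}(X),G)$. The construction of the moduli spaces fixes only a Hilbert polynomial. It leaves open whether the generic fibre is a discrete invariant or has moduli of its own.

The theorem of Drinfeld and Simpson has been extended by Gille, Parimala, and Suresh [13] and by Bruneaux and Scavia [3], in both cases for relative curves. Over a surface, the generic fibre is trivial if $G$ is simply connected [5]. In any dimension, it is constant in families parametrized by the affine line ([19], see also [7]), but a moduli space need not contain rational curves. For $\mathrm{PGL}(r)$, $\mathrm{SO}(r)$, and $G_2$, the generic fibre is determined by a class in an abelian group with transfers, so that Suslin's rigidity method [29], [30], [16] applies. In general, $H^1(-,G)$ is only a pointed set and comes with no transfers.

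Here, we settle the question in all dimensions for every reductive group whose simple factors are classical or of type $G_2$. This includes the spin and half spin groups and all central quotients of products. For simply connected groups, we also prove a converse and thereby classify the deformation classes. The main new step is that the relevant rigidity property of a reductive group is invariant under central isogenies.

The curves used in the proof are those of Suslin's method, in the form given in [30]. The residue theorem for hermitian forms is modelled on [10]. The role of the norm principle is similar to the one it has in Panin's purity theorem [18].

We fall short of treating all groups. For $F_4$, $E_6$, and $E_7$, we handle only deformations of generically trivial bundles. For $E_8$, we obtain a weaker statement, given at the end of the paper.

**Notation.** Varieties are irreducible and defined over $\mathbb{C}$, and reductive groups are connected. $X$ is a smooth variety. An open subset is *big* if its complement has codimension at least two. For a variety $S$ and a field $K\supset\mathbb{C}$, we write $K(S)$ for the function field of $S_K$. Étale neighbourhoods are pointed and connected. The Kummer class of $f\in F^*$ in $H^1(F,\mu_n)$ is denoted by $(f)$.

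## 1. Preliminaries

**1.1. Generically trivial torsors.** We use the following theorem of Fedorov and Panin [8].

**Theorem 1.1.1.** *Let $Y$ be a regular integral scheme over $\mathbb{C}$ and $H$ a reductive group scheme over $Y$. An $H$-torsor which is trivial at the generic point is Zariski locally trivial.*

Applied to the torsor of isomorphisms, it shows that two $G$-bundles on $Y$ with isomorphic generic fibres are Zariski locally isomorphic.

**1.2. Loop groups.** Let $L$ be a field of characteristic zero, $O:=L[[\pi]]$, and $F:=L((\pi))$. By Hensel's lemma, a torsor over $O$ under a linear algebraic $L$-group is the pullback of its closed fibre.

**Lemma 1.2.1.** *Let $H$ be a reductive $L$-group and $g\in H(F)$.*

i) *One can write $g=k\,\lambda(\pi)\,u$, where $k\in H(O)$, $\lambda\colon\mathbb{G}_m\to H$ is defined over $L$, and $u\in H(F)$ is unipotent.*

ii) *If $H$ is a product of simply connected, absolutely almost simple groups, then $g=k\,\gamma(1)$ with $k\in H(O)$, $\gamma\in H(F[t])$, and $\gamma(0)=1$.*

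*Proof.* By the theorem of Bruhat, Tits, and Rousseau, an anisotropic reductive $L$-group has the same points over $F$ as over $O$ (see [15]).

i) Let $Q=Z\ltimes N$ be a minimal parabolic subgroup with Levi factor $Z$, and let $T$ be the maximal split central torus of $Z$. The map $H(L)\to(H/Q)(L)$ is onto [2]. By Hensel's lemma and properness, so is $H(O)\to(H/Q)(O)=(H/Q)(F)$. Thus, $H(F)=H(O)Z(F)N(F)$. Since $Z/T$ is anisotropic and $H^1(O,T)=1$, we have $Z(F)=Z(O)T(F)$. Finally, $T(F)$ is the union of the cosets $T(O)\lambda(\pi)$.

ii) We may assume that $H$ is absolutely almost simple and isotropic. Then $H(F)=H(O)H(F)^+$, where the normal subgroup $H(F)^+$ is generated by unipotent elements ([12], Lemme 4.5). Write $g=k\prod\exp(\nu_j)$ with nilpotent $\nu_j$, and put $\gamma(t):=\prod\exp(t\nu_j)$. $\square$

**1.3. The norm principle.** Let $1\to\mu\to H\to H'\to1$ be a central isogeny of reductive groups over a field $M$ of characteristic zero. For every extension $L/M$, there is the connecting homomorphism $\delta\colon H'(L)\to H^1(L,\mu)$. Its image is the kernel of $H^1(L,\mu)\to H^1(L,H)$.

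Gille's norm principle ([11], Théorème II.3.2) says that, for $L/M$ finite and $g\in H'(L)$ $R$-equivalent to $1$, the class $\operatorname{cor}_{L/M}\delta(g)$ lies in $\delta(H'(M))$. In particular, for $\lambda\colon\mathbb{G}_{m,L}\to H'_L$ and $c\in L^*$,

$$\operatorname{cor}_{L/M}\delta(\lambda(c))\ \in\ \delta(H'(M)).\tag{1}$$

**1.4. Residues in Galois cohomology.** Let $\overline C$ be a smooth projective geometrically connected curve over $M$, with function field $F$. For a closed point $v$, let $L_v$ be the residue field, $O_v=L_v[[\pi]]$ the completed local ring, and $F_v$ its fraction field.

Let $\Lambda$ be a finite Galois module over $M$ which is killed by $n$. There are residue maps $\partial_v\colon H^{i+1}(F_v,\mu_n\otimes\Lambda)\to H^i(L_v,\Lambda)$. They satisfy

$$\partial_v\big((f)\cup\alpha\big)=\operatorname{ord}_v(f)\cdot\alpha\qquad\text{for }f\in F_v^*,\ \alpha\in H^i(L_v,\Lambda),\tag{2}$$

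and the reciprocity law

$$\sum_v\operatorname{cor}_{L_v/M}\partial_v(\beta)=0\qquad\text{for }\beta\in H^{i+1}(F,\mu_n\otimes\Lambda).\tag{3}$$

See [21], §§1–2.

**1.5. Residues of hermitian forms.** Keep this notation. Let $B$ be a finite dimensional simple $M$-algebra with an $M$-linear involution $\sigma$. Let $h$ be a non-degenerate hermitian form on a finitely generated right $B_F$-module $V$, and let $\eta\neq0$ be a rational differential on $\overline C$.

For a $B$-stable $O_v$-lattice $\mathcal{L}\subset V\otimes_FF_v$, put

$$\mathcal{L}^\#:=\big\{\,w\in V\otimes_FF_v\ \big|\ h(\mathcal{L},w)\,\eta\text{ has no pole}\,\big\}.$$

The trace form of $B/M$ is non-degenerate. Hence $\mathcal{L}^\#$ is also the dual lattice for the symmetric bilinear form $(\operatorname{tr}h)\eta$.

Choose $\mathcal{L}$ with $\mathcal{L}\subset\mathcal{L}^\#$. Then $\operatorname{Res}_v(h\eta)$ is a non-degenerate hermitian form on the $B$-module $\mathcal{L}^\#/\mathcal{L}$, where $\operatorname{Res}_v$ includes the trace from $L_v$ to $M$. Denote its class in the Witt group $W(B,\sigma)$ by $w_v(\eta)$.

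This class does not depend on $\mathcal{L}$. Indeed, for $\mathcal{L}_1\subset\mathcal{L}$, the submodule $\mathcal{L}/\mathcal{L}_1$ of $\mathcal{L}_1^\#/\mathcal{L}_1$ is totally isotropic with orthogonal $\mathcal{L}^\#/\mathcal{L}_1$. Rescaling the lattice shows that $w_v(\eta)$ is unchanged if $\eta$ is multiplied by a function which is a square in $F_v$.

**Lemma 1.5.1.** $\sum_vw_v(\eta)=0$.

*Proof.* Choose a coherent $B$-stable subsheaf $\mathcal{L}$ of the constant sheaf $V$ which spans $V$ and satisfies $\mathcal{L}\subset\mathcal{L}^\#$ everywhere. Then $\mathcal{L}^\#\cong\mathcal{H}om(\mathcal{L},\Omega_{\overline C})$. Consider the exact sequence

$$H^0(\mathcal{L}^\#)\longrightarrow H^0(\mathcal{L}^\#/\mathcal{L})\longrightarrow H^1(\mathcal{L}).$$

By Serre duality, the second map is, up to sign, the transpose of the first. So the image of the first map is a $B$-submodule which equals its own orthogonal. The middle term represents $\sum_vw_v(\eta)$, and its class is therefore zero. $\square$

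## 2. The deformation problem

**2.1. Singular and rational bundles.** Let $G$ be a complex reductive group. A *rational $G$-bundle* on $X$ is a $G$-bundle on a big open subset. We identify two of them if they are isomorphic on a smaller big open subset.

A *family* parametrized by a scheme $S$ of finite type is a $G$-bundle on an open subset of $X\times S$ which is big in every fibre. *Deformation equivalence* is the equivalence relation generated by being members of a family with connected $S$.

For projective $X$ and a faithful representation $\rho\colon G\to\mathrm{SL}(V)$, a singular principal bundle in the sense of [23] is a pair $(\mathcal{A},\tau)$. Here, $\mathcal{A}$ is a torsion free sheaf of rank $\dim V$ with trivial determinant, and $\tau\colon\mathrm{Sym}^*(V\otimes\mathcal{A})^G\to\mathcal{O}_X$ is a non-constant algebra homomorphism. The pair is *honest* if $\tau$ defines a $G$-bundle where $\mathcal{A}$ is locally free. It suffices to check this generically ([23], Corollary 2.1.4). A flat family of honest singular bundles gives a family of rational bundles on its locally free locus.

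**2.2. The generic fibre.** The generic fibre of a rational bundle lies in the set

$$H^1_{\mathrm{nr}}(X,G)\ \subset\ H^1(\mathbb{C}(X),G)$$

of torsors which extend to $\mathcal{O}_{X,v}$ for every point $v$ of codimension one. Every element of this set occurs. To see this, spread it out to a dense open subset, and glue in extensions near the finitely many missing points of codimension one.

**2.3. Rigid groups.** Let $K\supset\mathbb{C}$ be a field. We call a linear algebraic $K$-group $H$ *rigid* if it has the following property.

*For every smooth complex variety $S$, every $s\in S(\mathbb{C})$, and every $H$-torsor $P$ on $S_K$ whose fibre $P_s$ is trivial, there is an étale neighbourhood $S'\to S$ of $s$ such that $P$ is trivial over $K(S')$.*

The point is that $S'$ is defined over $\mathbb{C}$. An étale neighbourhood defined over $K$ which trivializes $P$ always exists, because $P$ is smooth over $S_K$.

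## 3. The main result

**Theorem.** *Let $X$ be a smooth variety and $G$ a reductive group whose simple factors are of type $A$, $B$, $C$, $D$, or $G_2$.*

1. *Let $S$ be a smooth variety, $\mathcal{P}$ a $G$-bundle on $X\times S$, and $s\in S(\mathbb{C})$. There is an étale neighbourhood $S'$ of $s$ such that $\mathcal{P}$ and $\mathcal{P}_s\times S'$ are Zariski locally isomorphic on $X\times S'$.*
2. *Deformation equivalent rational $G$-bundles have isomorphic generic fibres. They are thus Zariski locally isomorphic wherever both are defined.*
3. *If $G$ is semisimple and simply connected, the generic fibre gives a bijection*
$$\{\text{rational }G\text{-bundles on }X\}/\text{deformation}\ \xrightarrow{\ \sim\ }\ H^1_{\mathrm{nr}}(X,G).$$
*Any two members of a deformation class belong to one family parametrized by $\mathbb{A}^1$.*

**Complement.** *Let $G$ be any reductive group without factors of type $E_8$. Then 1. holds if $\mathcal{P}_s$ is generically trivial, and 2. holds if one of the two bundles is generically trivial. If $G$ is semisimple and simply connected, the deformation class of the trivial bundle consists exactly of the generically trivial rational bundles.*

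For projective $X$, let $\mathcal{M}(\rho)^{ss}_P$ be the projective moduli space of semistable honest singular bundles with Hilbert polynomial $P$ [23], [24].

**Corollary.** *Let $X$ be projective and $G$ as in the theorem.*

i) *All singular bundles representing points of one connected component of $\mathcal{M}(\rho)^{ss}_P$ have the same generic fibre. In particular, only finitely many generic fibres occur for each $P$.*

ii) *Let $G$ be semisimple and simply connected. Two honest singular bundles have isomorphic generic fibres if and only if they agree, on a big open subset, with two members of a flat family of honest singular bundles parametrized by $\mathbb{A}^1$.*

The Hilbert polynomial of the family in ii) may differ from those of the two given objects.

## 4. Proof of the main result

In Sections 4.1–4.4, $K$ is any field containing $\mathbb{C}$. Given a smooth variety $S$ and $s\in S(\mathbb{C})$, we write

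$$A:=\mathcal{O}^h_{S,s},\qquad\kappa:=\operatorname{Frac}A,\qquad M:=\operatorname{Frac}(K\otimes_{\mathbb{C}}\kappa).$$

The field $M$ is the union of the fields $K(S')$, where $S'$ runs through the étale neighbourhoods of $s$. It is a regular extension of $K$. Let $\xi\in S(\kappa)$ be the tautological point. To prove rigidity, we must pass from $s$ to $\xi$.

**4.1. Links.** Let $C$ be a smooth geometrically connected curve over $\kappa$, with smooth compactification $\overline C$, and let $x\ne y$ be points of $C(\kappa)$. We call $(C,x,y)$ a *link* if $C$ carries a nowhere vanishing regular differential $\omega$ and, for every $n\ge1$, there is an $f\in\kappa(C)^*$ with these properties:

- (L1) $f$ is regular and takes the value $1$ at all points of $\overline C\setminus C$.
- (L2) $\operatorname{ord}_xf=1$, $\operatorname{ord}_yf=-1$, and $n$ divides $\operatorname{ord}_vf$ at all other points $v$.
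- (L3) $\operatorname{Res}_x(\omega/f)\big/\operatorname{Res}_y(f\omega)$ is a square in $\kappa$.

These properties persist after extension of $\kappa$ to $M$.

**Lemma 4.1.1.** *There are points $s=p_0,p_1,\dots,p_m=\xi$ of $S(\kappa)$ such that each pair $(p_{i-1},p_i)$ is the image of $(x,y)$ under a morphism $C\to S$, for some link $(C,x,y)$.*

*Proof.* We fix $A$ and prove, by induction on $\dim S$, the same assertion for every pointed smooth variety $(S,s)$ and every $p\in S(A)$ with closed point $s$.

Let $\dim S>0$. After shrinking $S$ around $s$, there is an elementary fibration $q\colon S\to S_0$ over a smooth variety ([27], XI, 3.3). That is, $S$ is the complement of a finite étale divisor in a smooth projective curve over $S_0$ with geometrically connected fibres. Choose a locally closed hypersurface $S_1\subset S$ through $s$ which is étale over $S_0$. Since $A$ is henselian, $q(p)$ lifts to a point $p'\in S_1(A)$ with closed point $s$. The induction hypothesis applies to $p'$. It remains to link $p'$ to $p$, assuming that they are distinct.

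Pull the projective curve back along $q(p)$. We obtain a smooth projective curve $\overline{\mathcal{C}}$ over $A$ with sections $x$ and $y$, corresponding to $p'$ and $p$. They pass through the same point $c$ of the closed fibre, and $c$ is not on the boundary divisor.

For $l\gg0$, choose sections of $\Omega_{\overline{\mathcal{C}}/A}(l)$ and of $\mathcal{O}(l)$ which do not vanish at $c$, and let $\omega$ be their quotient. Let $\mathcal{D}$ be the union of their zero schemes and the boundary divisor. It is proper over $A$ with finite closed fibre, hence finite. It misses $c$, and therefore misses $x$ and $y$. Let $j\colon\mathcal{C}\to\overline{\mathcal{C}}$ be its complement, and put $C:=\mathcal{C}_\kappa$.

Let $\operatorname{Pic}(\overline{\mathcal{C}},\mathcal{D})$ be the group of line bundles with a trivialization along $\mathcal{D}$. As in [30], §4, the Kummer sequence gives an injection

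$$\operatorname{Pic}(\overline{\mathcal{C}},\mathcal{D})/n\ \hookrightarrow\ H^2(\overline{\mathcal{C}},j_!\mu_n).$$

By proper base change, the right hand side may be computed on the closed fibre. The class of $\mathcal{O}(x-y)$, trivialized along $\mathcal{D}$ by its canonical rational section $1$, vanishes there. Thus, $\mathcal{O}(x-y)\cong\mathcal{N}^{\otimes n}$ in $\operatorname{Pic}(\overline{\mathcal{C}},\mathcal{D})$ for some $\mathcal{N}$.

Over the semilocal ring at $c$ and the closed points of $\mathcal{D}$, choose a generator $\nu$ of $\mathcal{N}$ which extends the given trivialization. Define $f$ by $1=f\nu^{\otimes n}$. Then (L1) and (L2) hold.

Let $z$ be a relative étale coordinate at $c$. Near $c$, we have

$$f=e\cdot\frac{z-z(x)}{z-z(y)},\qquad\omega=e'\,dz$$

with units $e$ and $e'$. Both residues in (L3) are products of $z(x)-z(y)\neq0$ with a unit of $A$. All units of $A$ are squares, so (L3) holds. $\square$

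**4.2. Cohomological invariants.** This step is the abelian rigidity argument.

**Proposition 4.2.1.** *Let $P$ be an $H$-torsor on $S_K$ and $\Lambda$ a finite Galois module over $K$. Suppose that a class $r(Q)\in H^i(E,\Lambda)$ is given for every pullback $Q$ of $P$ to a field $E$. Assume that it depends only on the isomorphism class of $Q$ and commutes with field extensions. If $r(P_s)=0$, then $r(P_{K(S')})=0$ for some étale neighbourhood $S'$ of $s$.*

*Proof.* Let $(C,x,y)$ be a link mapping to $S$, and pull $P$ back to $C_M$. Take $n$ with $n\Lambda=0$ and $f$ as in Section 4.1. Put $\beta:=(f)\cup r(P_{M(C)})$.

At a point of $\overline C_M\setminus C_M$, the function $f$ is an $n$-th power in $F_v$, so $\partial_v\beta=0$. At a point $v$ of $C_M$, the torsor $P_{F_v}$ comes from $P_v$, so $\partial_v\beta=\operatorname{ord}_v(f)\,r(P_v)$ by (2). Now (3) gives $r(P_x)=r(P_y)$.

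By Lemma 4.1.1, $r(P_\xi)=0$ over $M$. The class then vanishes over some $K(S')$. $\square$

**Corollary 4.2.2.** *All groups of type $G_2$ are rigid. So are the split simply connected groups of type $F_4$, $E_6$, and $E_7$.*

*Proof.* Each of these groups has an invariant of degree three which, over every extension of $K$, vanishes exactly on the trivial torsor. For $G_2$, this is the classification of octonion algebras by their classes in $H^3(-,\mathbb{Z}/2)$. For the other groups, it is the triviality of the kernel of the Rost invariant. See [26], §§8–9, and [9]. $\square$

**4.3. Unitary groups.** Let $B$ be a finite dimensional simple $K$-algebra with an involution $\sigma$, such that $K$ is the fixed field of $\sigma$ in the centre. Let $U$ be the $K$-group defined by $\sigma(b)b=1$. It is a unitary, symplectic, or orthogonal group.

**Proposition 4.3.1.** *The groups $U$ and $U^0$ are rigid.*

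*Proof.* Let $P$ be a $U$-torsor on $S_K$ and $(C,x,y)$ a link mapping to $S$. Twist the hermitian module $(B,\sigma(b)b')$ by $P$. This gives a vector bundle $\mathcal{E}$ on $C_M$ with a right $B$-action and a non-degenerate hermitian form $h$. The algebra $B_M$ is simple, because $M/K$ is regular.

Take $n=2$, and compare the classes $w_v(\omega)$ and $w_v(f\omega)$ of Section 1.5.

- Outside $C_M$, they agree, because $f$ is a square in $F_v$.
- On $C_M$, we have $w_v(\omega)=0$, because the lattice $\mathcal{E}\otimes O_v$ is self-dual.
- On $C_M\setminus\{x,y\}$, we have $w_v(f\omega)=0$. If $\operatorname{ord}_vf=2l$, then $\pi^{-l}\mathcal{E}\otimes O_v$ is self-dual.
- At $y$, the differential $f\omega$ has a simple pole. The lattice $\pi\mathcal{E}\otimes O_y$ gives $w_y(f\omega)=[\operatorname{Res}_y(f\omega)\cdot h_y]$.
- At $x$, we find likewise $w_x(f\omega)=w_x(\omega/f)=[\operatorname{Res}_x(\omega/f)\cdot h_x]$.

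Apply Lemma 1.5.1 to $\omega$ and to $f\omega$, and subtract. The last two classes have sum zero. By (L3), and since $-1$ is a square, $h_x$ and $h_y$ are Witt equivalent. They have the same rank, so they are isometric by Witt cancellation ([22], Chapter 7). Thus, $P_x\cong P_y$, and Lemma 4.1.1 shows that $U$ is rigid.

If $U\ne U^0$, then $U/U^0=\mathbb{Z}/2$. Let $P$ be a $U^0$-torsor with $P_s$ trivial. The induced $U$-torsor is a disjoint union $P\sqcup P^-$ of two $U^0$-torsors, and it has a point over some $K(S')$. If this point lies in $P$, we are done.

Otherwise, $P^-$ is Zariski locally trivial on $S'_K$ by Theorem 1.1.1. Then both $P_s$ and $P_s^-$ have $K$-points. These differ by an element of $U(K)\setminus U^0(K)$, and this element moves the $K(S')$-point of $P^-$ into $P$. $\square$

**4.4. Central isogenies.**

**Theorem 4.4.1.** *Let $1\to\mu\to H\to H'\to1$ be a central isogeny of reductive $K$-groups. Then $H$ is rigid if and only if $H'$ is rigid.*

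*Proof.* Suppose that $H$ is rigid, and let $P'$ be an $H'$-torsor on $S_K$ with $P'_s$ trivial. The obstruction to lifting $P'$ to $H$ lies in $H^2(S_K,\mu)$ and vanishes at $s$.

Étale cohomology is invariant under extensions of algebraically closed fields ([27], XVI, 1.6). So $\operatorname{Spec}(\overline K\otimes_{\mathbb{C}}A)$ has the cohomology of a point. By the Hochschild–Serre spectral sequence, restriction to $s$ is an isomorphism $H^2(K\otimes_{\mathbb{C}}A,\mu)\to H^2(K,\mu)$.

After passing to an étale neighbourhood, we may therefore lift $P'$ to an $H$-torsor $P$. The fibre $P_s$ is induced by a class in $H^1(K,\mu)$. Twisting $P$ by the opposite class, we make $P_s$ trivial. Then $P$, and with it $P'$, becomes trivial over some $K(S')$.

Conversely, suppose that $H'$ is rigid. Let $P$ be an $H$-torsor with $P_s$ trivial, and put $P':=P/\mu$. Replacing $S$ by an étale neighbourhood and using Theorem 1.1.1, we may assume that $P'$ is Zariski locally trivial on $S_K$. Let $(C,x,y)$ be a link mapping to $S$, and pull both torsors back to $C_M$. By Lemma 4.1.1, it suffices to show that $P_y$ is trivial if $P_x$ is.

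Put $F:=M(C)$. Choose $n$ with $n\mu=0$, a function $f$ as in Section 4.1, and a point $\theta\in P'(F)$. Let $a\in H^1(F,\mu)$ be the fibre of the $\mu$-torsor $P\to P'$ over $\theta$. The class $a$ may ramify on $C_M$, at points which are not defined over $\kappa$. We have to control these points.

Let $v$ be a closed point of $C_M$. The set $P'(O_v)$ is non-empty. By Lemma 1.2.1 i), there is a $\theta_v\in P'(O_v)$ with

$$\theta=\theta_v\cdot\lambda_v(\pi)\cdot u_v,$$

where $\lambda_v$ is a cocharacter of $H'$ over $L_v$ and $u_v$ is unipotent. Let $a_v\in H^1(O_v,\mu)=H^1(L_v,\mu)$ be the fibre of $P\to P'$ over $\theta_v$. It induces the torsor $P_v$. Since $u_v$ is an $n$-th power in $H'(F_v)$, we have $\delta(u_v)=0$. Hence

$$a=a_v+\delta(\lambda_v(\pi))\qquad\text{in }H^1(F_v,\mu).$$

The cocharacter $\lambda_v^n$ lifts uniquely to $H$, and the lift restricts to a homomorphism $\varepsilon_v\colon\mu_n\to\mu$ over $L_v$. For every non-zero element $c$ of an extension of $L_v$, we have $\delta(\lambda_v(c))=\varepsilon_{v*}(c)$.

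The residue of $(f)\cup(\pi)$ is the Kummer class of some $c_v\in L_v^*$. Together with (2), this gives

$$\partial_v\big((f)\cup a\big)=\operatorname{ord}_v(f)\cdot a_v+\delta(\lambda_v(c_v)).$$

Outside $C_M$, the residue of $(f)\cup a$ vanishes by (L1). Now (L2), the reciprocity law (3), and the norm principle (1) yield

$$a_y-a_x=\sum_v\operatorname{cor}_{L_v/M}\delta(\lambda_v(c_v))\ \in\ \delta(H'(M)).$$

If $P_x$ is trivial, then $a_x$ lies in the subgroup $\delta(H'(M))$. So does $a_y$, and $P_y$ is trivial. $\square$

We call an absolutely almost simple group *classical* if it is of type $A$, $B$, $C$, or $D$ and is not a triality form of $D_4$.

**Theorem 4.4.2.** *Let $H$ be a reductive $K$-group. Write the simply connected cover of its derived group as $\prod R_{K_i/K}H_i$ with $H_i$ absolutely almost simple. Suppose that each $H_i$ is classical, or of type $G_2$, or split of type $F_4$, $E_6$, or $E_7$. Then $H$ is rigid.*

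*Proof.* A product is rigid if and only if its factors are. By Shapiro's lemma, Weil restriction along a finite extension preserves rigidity. Quasi-trivial tori and the groups $\mathrm{GL}_1(B)$ are rigid, since they have no non-trivial torsors over fields.

For any torus $T$, Maschke's theorem provides a torus $T'$ such that $T\times T'$ is isogenous to a quasi-trivial torus. By Theorem 4.4.1, all tori are rigid. By the same theorem, a reductive group is rigid if and only if the simply connected cover of its derived group is.

It remains to treat the $H_i$. A classical group is isogenous to the derived group of some $\mathrm{GL}_1(B)$ or some $U^0$ ([17], §26), so Proposition 4.3.1 applies. The other cases are Corollary 4.2.2. $\square$

**4.5. Proof of 1. and 2.** Put $K:=\mathbb{C}(X)$, and let $H$ be the automorphism group of the generic fibre of $\mathcal{P}_s$. This is an inner form of $G_K$, so no triality forms occur. In the situation of the complement, $H$ is split. In both cases, $H$ is rigid by Theorem 4.4.2.

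The torsor $\underline{\mathrm{Isom}}(\mathcal{P}_s\times S,\mathcal{P})$ restricts to an $H$-torsor on $S_K$ which is trivial at $s$. It becomes trivial over some $K(S')=\mathbb{C}(X\times S')$. Theorem 1.1.1 now gives 1.

For 2., note that any two closed points of a connected scheme of finite type are joined by a chain of images of smooth curves. So it suffices to treat a family $\mathcal{P}$ over a smooth curve $S$. The set where $\mathcal{P}$ is not defined has dimension less than $\dim X$. Thus, $\mathcal{P}$ is defined on $X^0\times S$ for some dense open subset $X^0\subset X$.

Fix $s\in S(\mathbb{C})$, with $\mathcal{P}_s$ generically trivial in the case of the complement. Apply 1. to $X^0$, and let $S''$ be the normalization of $S$ in $\mathbb{C}(S')$. This is a smooth curve which maps onto $S$. By Theorem 1.1.1, $\mathcal{P}$ and $\mathcal{P}_s\times S''$ are Zariski locally isomorphic on $X^0\times S''$. Hence every member of the family has the same generic fibre as $\mathcal{P}_s$. $\square$

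**4.6. Proof of 3.** In view of 2. and Section 2.2, the next result proves both 3. and the last assertion of the complement.

**Proposition 4.6.1.** *Let $G$ be any simply connected semisimple group, and let $\mathcal{P}_0$ and $\mathcal{P}_1$ be rational $G$-bundles with isomorphic generic fibres. There are a big open subset $X'\subset X$ and a $G$-bundle on $X'\times\mathbb{A}^1$ with fibres $\mathcal{P}_0$ at $0$ and $\mathcal{P}_1$ at $1$.*

*Proof.* Fix an isomorphism $\varphi\colon\mathcal{P}_0\to\mathcal{P}_1$ over a dense open subset $X^0$. Let $v$ be one of the finitely many points of codimension one outside $X^0$. Let $O_v\cong L_v[[\pi]]$ be the completion of $\mathcal{O}_{X,v}$, with coefficient field containing $\mathbb{C}$, and let $F_v$ be its fraction field.

By Theorem 1.1.1, there is an isomorphism $\psi\colon\mathcal{P}_0\to\mathcal{P}_1$ over $O_v$. Over $O_v$, the bundle $\mathcal{P}_0$ comes from its closed fibre. Its automorphism group therefore comes from an inner form $H$ of $G_{L_v}$. Apply Lemma 1.2.1 ii) to $\psi^{-1}\varphi\in H(F_v)$. After changing $\psi$ by an element of $H(O_v)$, we get

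$$\varphi=\psi\circ\gamma(1),\qquad\gamma\in H(F_v[t]),\qquad\gamma(0)=1.$$

The map $\mathcal{O}_{X,v}[t]\to O_v[t]$ is flat and is an isomorphism modulo $\pi$. So modules, and hence affine schemes with a $G$-action, can be glued along it ([28], Tag 05ES). Glue the pullback of $\mathcal{P}_0$ to $K[t]$ with its pullback to $O_v[t]$ by means of $\gamma$. The result is a $G$-bundle over $\mathcal{O}_{X,v}[t]$, because this can be checked on the faithfully flat cover given by the two pieces. Its fibre at $0$ is $\mathcal{P}_0$, and the pair $(\varphi,\psi)$ identifies its fibre at $1$ with $\mathcal{P}_1$.

Spread the bundle and these identifications out to $X_v\times\mathbb{A}^1$, where $X_v$ is an open neighbourhood of $v$. After shrinking $X_v$, the bundle is identified with $\mathcal{P}_0\times\mathbb{A}^1$ over $(X_v\cap X^0)\times\mathbb{A}^1$. We may also assume that $X_v$ meets no component of $X\setminus X^0$ other than the closure of $v$. Then $X_v\cap X_w\subset X^0$ for $v\ne w$. The pieces glue to a bundle on $X'\times\mathbb{A}^1$ with $X':=X^0\cup\bigcup_vX_v$. $\square$

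**4.7. Proof of the corollary.** i) The moduli space is a good quotient of a parameter scheme by a connected group. The parameter scheme is of finite type and carries a family containing all the objects in question. Its connected components are closed and invariant, so their images are disjoint and closed. These images are therefore the connected components of the quotient. Now apply 2.

ii) One direction is 2. For the other, take the bundle of Proposition 4.6.1. Let $\mathcal{V}$ be the vector bundle associated with it by $\rho$, and let $j\colon X'\times\mathbb{A}^1\to X\times\mathbb{A}^1$ be the inclusion. The sheaf $\mathcal{A}:=j_*\mathcal{V}^\vee$ is coherent and reflexive, with trivial determinant. It is thus flat over $\mathbb{A}^1$ with torsion free fibres.

Since $j_*\mathcal{O}=\mathcal{O}$, the homomorphism $\tau$ given by the $G$-structure extends to $\mathrm{Sym}^*(V\otimes\mathcal{A})^G$. Every fibre of $(\mathcal{A},\tau)$ defines a $G$-bundle on $X'$, and so is honest. $\square$

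## 5. Examples

**5.1. Threefolds and $G_2$.** Let $X$ be a projective threefold and $K=\mathbb{C}(X)$. The set $H^1(K,G_2)$ is the set of symbols in $H^3(K,\mathbb{Z}/2)$ [26]. Anisotropic quadratic forms over $K$ have dimension at most $8$, so every class is a symbol.

Let $v$ be a point of codimension one. Then $H^3(L_v,\mathbb{Z}/2)=0$, so a torsor whose symbol has zero residue at $v$ is trivial over $F_v$. It extends over $v$ by gluing, as in Section 4.6. Conversely, a torsor which extends has zero residue. The main result thus gives

$$\{\text{rational }G_2\text{-bundles on }X\}/\text{deformation}\ \cong\ H^3_{\mathrm{nr}}(X,\mathbb{Z}/2).$$

For a very general principally polarized abelian threefold, $\mathrm{CH}^2(X)/2$ is infinite [31]. By the Bloch–Ogus sequence [1], so is $H^3_{\mathrm{nr}}(X,\mathbb{Z}/2)$. Hence a simply connected group can have infinitely many deformation classes on one manifold, even when arbitrary changes in codimension two are allowed.

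**5.2. Fields of definition.** Let $G$ be as in the theorem, and let $X$ be defined over a countable algebraically closed subfield $k\subset\mathbb{C}$, for example $\overline{\mathbb{Q}}$. A $G$-bundle on $X$ is defined over a finitely generated $k$-subalgebra $R$ of $\mathbb{C}$. The connected scheme $\operatorname{Spec}(R\otimes_k\mathbb{C})$ parametrizes both this bundle and bundles defined over $k$.

Therefore, *every $G$-bundle on $X$ is Zariski locally isomorphic to one defined over $k$*. In particular, only countably many generic fibres occur on $X$. Here, $X$ need not be projective.

**5.3. Positive characteristic.** The theorem fails in characteristic $p$. On $\operatorname{Spec}k[x,y^{\pm1}]$, consider the Azumaya algebras

$$u^p-u=tx,\qquad w^p=y,\qquad wu=(u+1)w,\qquad t\in k.$$

The difference of two members is the cyclic class $[(t-t')x,y)$. For $t\ne t'$, it is non-zero over $k(x,y)$, because all norms from the corresponding Artin–Schreier extension have $y$-adic valuation divisible by $p$. The associated $\mathrm{PGL}(p)$-bundles have pairwise non-isomorphic generic fibres.

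**5.4. The remaining exceptional groups.** By Theorem 4.4.1, the main result for all reductive groups would follow from the rigidity of the inner forms of $F_4$, $E_6$, $E_7$, and $E_8$. We have not proved this. For $E_8$, our method gives the following.

**Proposition 5.4.1.** *Suppose that a rational $E_8$-bundle is a member of a family, parametrized by a smooth curve, which has a generically trivial member. Then its generic fibre has a zero cycle of degree one.*

*Proof.* We use three known facts about torsors under the split group $E_8$ in characteristic zero.

- Every torsor is split by an extension whose degree has no prime factors other than $2$, $3$, and $5$ [32].
- A torsor with zero Rost invariant is split by an extension of degree prime to $3$, and by one of degree prime to $5$ [4].
- Torsors with zero Rost invariant have a functorial invariant $u\in H^5(-,\mathbb{Z}/2)$. It vanishes exactly when the torsor is split by an extension of odd degree [25].

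As in Section 4.5, the family gives a torsor $P$ on $S_K$ which is trivial at some $s\in S(\mathbb{C})$. By Proposition 4.2.1, after replacing $S$ by its normalization in a finite extension of $\mathbb{C}(S)$, the Rost invariant vanishes at the generic point of $S_K$. It then vanishes at every closed point $v$, because $P_{F_v}$ comes from $P_v$ and restriction from $L_v$ to $L_v((\pi))$ is injective on Galois cohomology.

So $u$ is defined for all pullbacks of $P$ to fields. The same argument, applied to $u$, shows that $u(P_t)=0$ for all $t\in S(\mathbb{C})$. The three facts now imply the assertion. $\square$
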